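# Perverse sheaves and local systems on Hitchin bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak h$ be a Cartan subalgebra with Weyl group $W$, and let $X$ be a smooth projective variety. Twisting $W\backslash\mathfrak h$ by $\mathcal O_X(n)$ gives a bundle on $X$. Let $U$ be the space of its sections transverse to the discriminant strata. For a curve, $U$ is the locus of smooth cameral covers in the Hitchin base. We prove that, for large $n$, every irreducible local system on $U$ of polynomially bounded rank is, up to a character, a constituent of an Euler integral of a perverse sheaf smooth along those strata. If $\dim X>\dim\mathfrak h$, the simple such sheaves which are not local systems correspond bijectively to the irreducible representations of $\pi_1(U)$ of level one. The same holds with any weighted homogeneous holonomic stratification in place of $W\backslash\mathfrak h$. The local input is a bound on singular supports which comes from the Langlands formula.

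## 0. Introduction

### 0.1. Overview of results

Kapranov, Schechtman, Schiffmann and Yuan [KSSY] describe perverse sheaves on $W\backslash\mathfrak h$ in terms of induction, restriction and braiding operators which obey the Langlands formula. Such sheaves produce local systems on spaces of maps into $W\backslash\mathfrak h$: one pulls back by a variable map and takes cohomology. The monodromy of the Hitchin fibration arises in this way. We prove a converse: this construction, in several variables, accounts for all irreducible local systems of polynomial rank.

Let $Y=\mathbb C^r$ carry a $\mathbb C^*$-action with positive weights $m_1,\dots,m_r$, and let $D\subsetneq Y$ be a nonempty invariant closed subvariety. We assume that $(Y,D)$ is *holonomic* [Sa]. This means that $Y$ is a finite disjoint union of smooth connected subvarieties, the *strata*, whose tangent spaces are spanned by the module $\operatorname{Der}(\log D)$ of vector fields tangent to $D$. The main example is $Y=W\backslash\mathfrak h$ with its discriminant. Central hyperplane arrangements and generic determinantal varieties are others.

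Let $X$ be a smooth connected complex projective variety of dimension $N\geq1$, with $\mathcal O(1)$ very ample. Put
$$E=\bigoplus_i\mathcal O(nm_i),\qquad H=H^0(X,E).$$
Each fibre of $E$ is stratified like $Y$. Let $U\subset H$ be the open set of sections transverse to all strata.

Let $J^{\rm tr}$ be the space of transverse $1$-jets of sections of $E$, stratified by the stratum containing the value of the jet. Let $\operatorname{Conf}_e\subset X^e$ be the complement of the diagonals. An *integrand of order $e$* is a simple perverse sheaf $\mathcal G$ on $(J^{\rm tr})^e|_{\operatorname{Conf}_e}$ which is smooth along the products of strata. Its *Euler integral* is the local system $I(\mathcal G)$ on $U$ with fibres
$$I(\mathcal G)_s=H_c^\bullet\bigl(\operatorname{Conf}_e,\ (j^1s\times\dots\times j^1s)^*\mathcal G\bigr).$$
It is locally constant by Thom's isotopy lemma. For $e=0$ it is trivial.

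Let $\nu$ be the number of strata $S$ with $1\le\operatorname{codim}S\le N+1$.

**Theorem A.** *Fix $X,\mathcal O(1),Y,D$ and an integer $\kappa\geq1$, and let $n$ be sufficiently large. For every irreducible local system $V$ on $U$ of rank at most $n^\kappa$, there are a local system $\chi$ of rank one and an integrand $\mathcal G$ of order $e\le2\kappa\nu$ such that $V\otimes\chi$ is a constituent of $I(\mathcal G)$.*

*If $N\geq2$, then $V\otimes\chi$ is a constituent of $I(\mathcal G_1)\otimes\dots\otimes I(\mathcal G_e)$ for some integrands $\mathcal G_i$ of order one.*

Nothing is assumed about the local monodromy of $V$.

### 0.2. Perverse sheaves as local systems

Near a section with $k$ simple failures of transversality, $H\setminus U$ has $k$ normally crossing branches. Their meridians $\sigma_1,\dots,\sigma_k$ form a *system* in $\pi_1(U)$; see §3.1. We say that $V$ has *level $\le d$* if
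$$(\sigma_1-1)\cdots(\sigma_{d+1}-1)V=0$$
for every system of length $d+1$. Theorem A is deduced from the next statement, which has no hypothesis on the rank.

**Theorem B.** *Fix $d\geq1$, and let $n$ be sufficiently large. Every irreducible local system on $U$ of level $\le d$ is a constituent of an Euler integral of order $e\le d$. If $N\geq2$, it is a constituent of a tensor product of $e$ Euler integrals of order one.*

At level one we obtain an exact correspondence.

**Theorem C.** *Let $N>r$, and let $n$ be sufficiently large. The following sets of isomorphism classes are in bijection:*

1. *simple perverse sheaves $\mathcal G$ on $E$ which are smooth along the strata and are not shifted local systems;*
2. *nontrivial irreducible local systems on $U$ of level $\le1$.*

*The bijection sends $\mathcal G$ to the unique nontrivial constituent of $s\mapsto H^\bullet(X,s^*\mathcal G)$.*

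For example, take $X=\mathbb P^N$. The stratum of $E$ with fibre $S$ has fundamental group $\pi_1(S)/\langle\omega^n\rangle$, where $\omega$ is the class of a $\mathbb C^*$-orbit. So the first set consists of the nonconstant simple perverse sheaves on $Y$, smooth along the strata, with $\omega^n=1$. For $Y=W\backslash\mathfrak h$, these are simple modules over the perverse Coxeter category, by [KSSY, §6.1]. Whatever their supports, they all become representations of the single group $\pi_1(U)$.

### 0.3. The role of the Langlands formula

For the Borel subalgebra, the Langlands formula expresses restriction after induction as a sum over $W$. We show that this sum controls the singular support of an intersection complex on $W\backslash\mathfrak h$. In type $A$, a bound on the level therefore bounds the ranks of the Hankel matrices of characteristic covectors.

We apply this to slices of $H$ made of polynomials in one variable. It follows that the Fourier transform of $V$ is supported on distributions concentrated at boundedly many points of $X$. Fourier inversion then gives the Euler integral.

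### 0.4. Relation to other work and future directions

For $(Y,D)=(\mathbb C,0)$, the space $U$ parametrizes smooth hypersurfaces. Dolgachev and Libgober [DL] proposed the study of its fundamental group. For projective space, Carlson and Toledo [CT] constructed representations from cyclic covers, and Lönne [Lö] found a presentation. Farb [Fa] has put forward the principle that natural constructions on such moduli spaces should be the only ones.

The closest classification results concern braid groups and mapping class groups. Formanek [Fo] treated irreducible representations of $B_n$ of dimension less than $n$. Kim and Wan [KW] recently proved that, in large genus, irreducible representations of mapping class groups of polynomial dimension factor through the action on homology. I know of no published counterpart for Hitchin bases.

The integrals generalize those of [GKZ, SV] and the representations of Lawrence [La]. The level is modelled on the cross-effects of Eilenberg and Mac Lane. Measuring a representation by a Fourier support follows Howe [Ho], and the Fourier approach to Lefschetz theory is Brylinski's [Br].

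The lower bound on $n$ is not made explicit here. We also do not describe extensions between the local systems above, or decompose the integrals of order greater than one.

### 0.5. The structure of the paper

Section 1 lists the standard microlocal facts we use. Section 2 treats $W\backslash\mathfrak h$, and Section 3 the geometry of $H\setminus U$. Section 4 bounds the level in terms of the rank. Section 5 bounds the Fourier support in terms of the level. The three theorems are proved in Section 6. The Appendix contains a lemma of linear algebra.

## 1. Notations and conventions

- Sheaves have complex coefficients and finite-dimensional stalks. "Constituent" means composition factor.
- $IC(V)$ is the intermediate extension of a local system $V$. It preserves injections and surjections, hence subquotients.
- $SS$ is the singular support. It does not increase on passing to a subquotient of a perverse sheaf.
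- $\Delta=H\setminus U$. A *critical point* of $s\in H$ is a point at which $s$ is not transverse to the strata.
- $J^KE$ is the bundle of $K$-jets. The bundle $E$ is $n$-jet ample: jets of orders $K_i$ at distinct points can be prescribed independently if $\sum(K_i+1)\le n+1$.
- A *distribution* is a linear form on $H$ given by a finite sum of linear forms on jet spaces at points of $X$.

We use the following facts about a perverse sheaf $\mathcal F$.

**(M1)** If the graph of $dh$ meets $SS(\mathcal F)$ at an isolated point, then the vanishing cycles $\phi_h\mathcal F$ are nonzero there. This is the index theorem together with the positivity of the characteristic cycle [KaS, Ch. IX–X].

**(M2)** For a finite map $f$ of manifolds,
$$SS(f_*\mathcal F)=\{(f(x),\eta): df_x^*\eta\in SS(\mathcal F)\}.$$
One inclusion is the usual estimate. The other follows from (M1), applied to $h\circ f$ where $h$ has differential $\eta$ and general Hessian.

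**(M3)** Suppose that $\mathcal F$ has no nonzero subobject supported on a hypersurface $\{y=0\}$. Then every point of $SS(\mathcal F)$ is a limit of covectors $\eta_i+t_i\,d\log y$, with $\eta_i\in SS(\mathcal F|_{y\neq0})$ and $t_i\to0$. Indeed, $\mathcal F$ embeds in the direct image of $\mathcal F|_{y\ne0}$, to which [Gi, Th. 3.2] applies.

**(M4)** The Fourier–Sato transform is an equivalence between monodromic perverse sheaves on a vector bundle and on its dual. It agrees with the Fourier transform of $\mathcal D$-modules, commutes with direct images with proper supports along the base, and exchanges direct and inverse images under transposed linear maps. On singular supports it acts by $(x,j;\zeta,\xi)\mapsto(x,\xi;\zeta,-j)$. See [Br] and [KaS, §§3.7, 5.5, 10.3].

## 2. The Langlands formula and singular supports on $W\backslash\mathfrak h$

### 2.1. Antisymmetrizers

Let $I$ be a set of simple roots, with parabolic subgroup $W_I$ and stratum $S_I\subset W\backslash\mathfrak h$. Write $\sigma_w$ for the positive lift of $w\in W$ to the braid group $\operatorname{Br}_W$, and put
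$$\operatorname{Alt}_I=\sum_{w\in W_I}(-1)^{\ell(w)}\sigma_w .$$
For a representation $R$ of $\operatorname{Br}_W$, the singular support of $IC(R)$ is a union of closures of conormal bundles $T^*_{S_I}$.

**Proposition 2.1.1.** *If $\operatorname{Alt}_IR=0$, then $T^*_{S_I}\not\subset SS(IC(R))$.*

*Proof:* Passing to a transversal slice, we may assume that $W_I=W$ and $S_I=\{0\}$. Let $Q$ be an invariant quadratic form, positive on $\mathfrak h_{\mathbb R}$. It is nondegenerate on every flat, so it has no critical point on a nonzero stratum. By (M1), it suffices to show that $\phi_Q(IC(R))_0=0$.

Let $q:\mathfrak h\to W\backslash\mathfrak h$ be the projection, and put $\mathcal F=IC(q^*R)$. Since $q$ is finite, $IC(R)=(q_*\mathcal F)^W$. Thus
$$\phi_Q(IC(R))_0=R\Gamma_{\{\operatorname{Re}Q\geq0\}}(\mathfrak h,\mathcal F)^W.$$
Write points of $\mathfrak h$ as $x+iy$. Positive rescaling of $y$ preserves the strata, and each orbit in $\{y\neq0\}$ meets $\{\operatorname{Re}Q<0\}=\{|y|>|x|\}$ in a nonempty interval. So $\mathcal F$ has the same cohomology on these two open sets. Hence
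$$\phi_Q(IC(R))_0=E_0(\mathcal F)^W,$$
where $E_C(\mathcal F)$ denotes the stalk of $R\Gamma_{\mathfrak h_{\mathbb R}}\mathcal F$ at a real face $C$.

By [KS], the functors $E_C$ are exact, and there are maps $\operatorname{Res}:E_0\to E_C$ and $\operatorname{Ind}:E_C\to E_0$, exchanged by Verdier duality. For chambers $C,C'$, the composite $E_C\to E_0\to E_{C'}$ is the half-monodromy $\tau_C^{C'}$. This is the proto-Langlands formula of [KSSY, §4.3].

Let $j$ be the inclusion of the regular part of $\mathfrak h$. For $Rj_*q^*R$, restriction identifies $E_0$ with the sum of the $E_C$ over all chambers. Dually, induction does so for $j_!q^*R$. By exactness, $E_0(\mathcal F)$ is the image of the matrix $(\tau_C^{C'})$.

The group $W$ permutes the chambers simply transitively and acts on the orientation of $\mathfrak h_{\mathbb R}$ by the sign. On invariants, the matrix therefore becomes the Langlands sum $\sum(-1)^{\ell(w)}\sigma_w$, which vanishes by hypothesis. (The opposite convention for half-monodromies multiplies this sum by $\pm\sigma_{w_0}^{-1}$.) ∎

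### 2.2. The case of symmetric groups

**Corollary 2.2.1.** *Let $W$ be a product of symmetric groups. Suppose that $\prod(\sigma_i-1)$ kills $R$ for every set of $d+1$ pairwise nonadjacent standard generators. If the conormal bundle of the stratum with root multiplicities $(\lambda_i)$ lies in $SS(IC(R))$, then $\sum(\lambda_i-1)\le2d$.*

*Proof:* If $I'\subset I$, then $\operatorname{Alt}_I$ is a left multiple of $\operatorname{Alt}_{I'}$. The set $I$ of our stratum contains $\sum\lfloor\lambda_i/2\rfloor$ pairwise nonadjacent roots. By Proposition 2.1.1 this number is at most $d$. Finally, $\lambda_i-1\le2\lfloor\lambda_i/2\rfloor$. ∎

## 3. The discriminant in the space of sections

Throughout, $n$ is large. We view sections locally as maps $X\to Y$.

### 3.1. Simple critical points

Let $p$ be a critical point of $s$, with $s(p)$ in the stratum $S$. Call $p$ *simple of type $S$* if the following hold:

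- the conormals to $S$ which kill the image of $ds_p$ form a line $\mathbb C\xi$;
- $\xi$ is not in the closure of the conormal bundle of another stratum;
- the resulting Hessian on $ds_p^{-1}(TS)$ is nondegenerate.

There are $\nu$ types. Near $s$, the sections having a critical point near a simple point $p$ form a smooth hypersurface, with conormal $\xi\circ\operatorname{ev}_p$.

The simple $2$-jets of a given type form an irreducible variety of codimension $N+1$. All other critical $2$-jets form a set of codimension at least $N+2$. Jet ampleness gives three consequences.

First, $\Delta$ has one irreducible divisorial component $\Delta_S$ for each type. So a character of $\pi_1(U)$ can take arbitrary nonzero values on the $\nu$ classes of meridians.

Second, fix a sequence of $k\le n/4$ types. The tuples $(s,p_1,\dots,p_k)$ such that $s$ has exactly these critical points, simple of these types, form a nonempty irreducible variety. At each such tuple $\Delta$ has normal crossings, and we obtain commuting meridians $(\sigma_1,\dots,\sigma_k)$. These are the *systems* of §0.2. Any two systems with the same sequence of types are simultaneously conjugate, and a subsequence of a system is a system. In particular:

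**(3.1.1)** *Every permutation of a system which preserves types is induced by conjugation in $\pi_1(U)$.*

Third, among sections with $k\le n/4$ marked simple points, a general one has no further critical point. Outside codimension two there is at most one further critical point, and it is simple.

### 3.2. Two lemmas on fundamental groups

**Lemma 3.2.1.** *Let $s\in H$ be arbitrary, and let $T$ be a set of at most $n/4$ simple critical points of $s$. For suitable arbitrarily small neighbourhoods $B$ of $s$, the meridians $\sigma_t$, $t\in T$, form a system and are central in $\pi_1(B\cap U)$.*

*Proof:* Near $s$, write $\Delta=\{\prod_tu_t=0\}\cup\Delta'$, where $u_t$ defines the branch attached to $t$, and $\Delta'$ accounts for critical points away from $T$. We may discard components of $\Delta'$ of codimension at least two. By §3.1, the manifold $B_0=\{u=0\}$ is not contained in $\Delta'$ and meets it generically transversally.

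Complete $u$ to coordinates $(u,w,z)$ such that the $z$-axis is not contained in $\Delta'$. Take a polydisc $B$ in which $\Delta'$ is finite over the $(u,w)$-factor and stays away from the boundary in the $z$-direction. Then $\pi_1(B\cap U)$ is generated by the loops in a general $z$-disc together with the loops $\sigma_t$, taken with $z$ fixed near the boundary.

Choose this disc close to a general $z$-disc in $B_0$. The latter is transverse to $\Delta'$, so near it $U$ is the product of a disc with punctures and the complement of $\{\prod u_t=0\}$ in a polydisc. Both claims follow. ∎

A *weighted line* is a $\mathbb C^*$-equivariant polynomial map $\gamma:\mathbb C^2\to H$. Here $\mathbb C^*$ acts on $\mathbb C^2$ by scalars and on $H$ with the weights $m_i$. The following argument is standard for families of rational curves; compare [Ko].

**Lemma 3.2.2.** *The weighted lines for which $\pi_1(\gamma^{-1}U)\to\pi_1(U)$ is surjective are dense.*

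*Proof:* Fix $s_0\in U$, and let $\mathcal L$ be the affine space of weighted lines with $\gamma(1,0)=s_0$. Over $\{b\neq0\}$, the evaluation $(\gamma,a,b)\mapsto\gamma(a,b)$ is a trivial fibration onto $H$ with irreducible fibres. So its preimage of $U$, and every dense Zariski open subset of that preimage, surjects onto $\pi_1(U)$.

Over a dense open subset of $\mathcal L$, the spaces $\gamma^{-1}U$ form a fibration with the section $(a,b)=(1,0)$. Evaluation contracts this section to $s_0$. So the fibre alone surjects. ∎

### 3.3. The stable range

Put
$$\mathcal T_p(s)=\mathcal O_{X,p}^r\big/\bigl(ds(T_X)+s^*\operatorname{Der}(\log D)\bigr).$$
By holonomicity, this module is nonzero exactly at the critical points.

**Lemma 3.3.1.** *For every $c$ there is $\rho$ with the following property. For large $n$ there is a Zariski open set $H^{(c)}\subset H$, with complement of codimension $>c$, whose members have at most $c$ critical points and satisfy $\mathfrak m_p^\rho\mathcal T_p(s)=0$ for all $p$.*

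*Proof:* We use Tougeron's argument [To]. Let $Z_\rho$ be the closed set of $\rho$-jets of maps $(\mathbb C^N,0)\to Y$ with $\dim\mathcal T/\mathfrak m^\rho\mathcal T\geq\rho$. Outside it, Nakayama's lemma gives $\dim\mathcal T<\rho$. So $Z_{\rho+1}$ lies in the preimage of $Z_\rho$.

If the codimensions of the $Z_\rho$ were bounded, some jet would have all its extensions in these sets. But adding general terms of the next degree gives, by Sard's theorem, a map transverse away from $0$. Its module $\mathcal T$ has finite length, a contradiction.

Choose $\rho$ with $\operatorname{codim}Z_\rho>c+N$. Remove from $H$ the sections with a jet in $Z_\rho$, and the closure of the set of sections with more than $c$ critical points. ∎

For large $n$ and $s\in H^{(c)}$, the map $H\to\bigoplus_p\mathcal T_p(s)$ is surjective. Damon's versality theorem [Da] says that each germ $(s,p)$ has a miniversal unfolding, for contact equivalence preserving $D$, with smooth base $B_p$ and tangent space $\mathcal T_p(s)$. We obtain a submersion
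$$(H,s)\longrightarrow\prod_pB_p$$
under which $\Delta$ is the union of the preimages $\Delta_p$ of the local discriminants. The local fundamental group of $U$ at $s$ is therefore a product $\prod_pG_p$. Each $G_p$ is generated by meridians of simple critical points.

Let $V$ have level $\le d$. Meridians from different factors form a system, so

**(3.3.2)** *$\prod_{p\in T}(g_p-1)V=0$ whenever $|T|>d$ and $g_p\in G_p$.*

For a set $T$ of critical points of $s$, let $V_T$ be the vector space $V$ on which $G_p$ acts as before for $p\in T$, and trivially otherwise.

**Lemma 3.3.3.** *Near $s\in H^{(c)}$, the local system $V$ is a subquotient of a finite direct sum of the $V_T$ with $|T|\le d$. Consequently,*
$$SS(IC(V))_s\subset\bigcup_{|T|\le d}\ \bigoplus_{p\in T}\mathcal T_p(s)^*.$$

*Proof:* Expand $g=\prod(1+(g_p-1))$ and use (3.3.2). The action of $g$ on $V$ becomes a linear combination of its actions on the $V_T$ with $|T|\le d$, with coefficients independent of $g$. So $V$ is a module over the image of the group algebra in $\bigoplus\operatorname{End}V_T$. This proves the first claim. The second follows because $IC(V_T)$ is pulled back from $\prod_{p\in T}B_p$. ∎

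## 4. Rank and level

**Proposition 4.1.** *Let $n$ be large, and let $V$ be irreducible of rank at most $n^\kappa$. Then $V\otimes\chi$ has level $\le2\kappa\nu$ for some character $\chi$.*

*Proof:* Put $M=\lfloor n^{1/3}\rfloor$ and $j=\lfloor n^{1/2}\rfloor$. Take a system divided into $M$ *packets*, each containing $j$ meridians of every type.

*Step 1: the twist.* Choose a joint eigenvector $v$ of the system. Among the $Mj$ meridians of one type, suppose that $u$ do not have the most frequent eigenvalue on $v$. Then there are $\min(u,\lfloor Mj/2\rfloor)$ disjoint pairs of meridians with unequal eigenvalues. By (3.1.1) the pairs can be swapped independently, and different choices give different joint eigenvalues. Hence $u\le\kappa\log_2n$.

Twist $V$ so that the most frequent eigenvalue of each type is $1$. Let $F_i\subset V$ be the subspace fixed by the $i$th packet. Then $v$ lies in all but $\nu\kappa\log_2n$ of the $F_i$.

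*Step 2: a canonical subspace.* By (3.1.1) and Lemma A.1, there is one subspace $V_0\subset V$ which is the unique maximizer of
$$f_I(V')=\sum_{i\in I}\Bigl(\dim(V'\cap F_i)-\tfrac12\dim V'\Bigr)$$
for every $I\subset\{1,\dots,M\}$ with $|I|\geq M-1$. It is nonzero, because $f_I(\mathbb Cv)>0$.

*Step 3: $V_0=V$.* Choose distinct points $t\in X$ indexed by our system. Let $s_t$ have a simple $2$-jet of the appropriate type at $t$, and zero $2$-jet at the other chosen points. Take pairwise nonproportional linear forms $\ell_t$ on $\mathbb C^2$. Using the weighted action, put
$$\gamma(z)=\sum_t\ell_t(z)\cdot s_t .$$
This is a weighted line. For each $z\in S^3$, all but at most one of the $t$ are simple critical points of $\gamma(z)$.

By Lemma 3.2.1, the fixed spaces of at least $M-1$ packets are then local subsystems of $V$ near $\gamma(z)$. So is the maximizer of the corresponding $f_I$. By Step 2 these maximizers agree on overlaps, and they have rank $\dim V_0$.

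Since $S^3$ is compact, they define a local subsystem on $S^3\cap\gamma'^{-1}U$ for every weighted line $\gamma'$ close to $\gamma$. This set is a deformation retract of $\gamma'^{-1}U$. Lemma 3.2.2 and the irreducibility of $V$ now give $V_0=V$.

It follows that $V=\sum_iF_i$. Otherwise a hyperplane containing all the $F_i$ would have a larger value of $f_I$.

*Step 4: the level.* Enlarge the system by $h=2\kappa+1$ meridians of one type, and let $y$ be the product of their operators $\sigma-1$. We claim that $yF_i=0$.

Suppose not. Consider these $h$ meridians together with the $j$ meridians of that type in the $i$th packet. By (3.1.1), for every $h$-element subset $\beta$ of them there is a vector $v_\beta$, fixed by the other $j$, with
$$y_\beta v_\beta\neq0,\qquad y_\beta=\prod_{\sigma\in\beta}(\sigma-1).$$
We have $y_{\beta'}v_\beta=0$ for $\beta'\neq\beta$, so the $v_\beta$ are linearly independent. This is impossible, since $\binom{j+h}{h}>n^\kappa$ for large $n$.

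Thus $yV=0$. Every system of length $2\kappa\nu+1$ contains $h$ meridians of one type, and the proposition follows. ∎

## 5. The Fourier support

In this section and in §6.1, $V$ is irreducible of level $\le d$, and $\mathcal F=IC(V)$. We fix constants in the following order:
$$k=6d,\qquad l=2k+3,\qquad K=Nl,\qquad c=l\cdot\operatorname{rk}J^{K+1}E .$$
Then we take $n$ large.

### 5.1. Slices in one variable

Let $\operatorname{Sym}^l$ be the space of binary forms of degree $l$. Say that $\eta\in(\operatorname{Sym}^l)^*$ has *length $\le t$* if it kills all multiples of some nonzero form of degree $t$. This is a closed condition. Adding a multiple of an evaluation functional increases the length by at most one.

Fix linearly independent $a,b\in H^0(\mathcal O(1))$ and a nonzero $v\in H^0(E(-l))$. For $s_0\in H$ and $\varphi\in\operatorname{Sym}^l$, write
$$s_\varphi=s_0+v\,\varphi(a,b),\qquad A'=\{s_\varphi\},\qquad A_0=v\,b^{\,l-k}\operatorname{Sym}^k(a,b)\subset H.$$
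Consider the Hankel determinant
$$P(\xi)=\det\bigl(\xi(v\,a^{i+j}b^{\,l-i-j})\bigr)_{0\le i,j\le3d}.$$
It is a nonzero homogeneous polynomial on $A_0^*$, and we also view it on $H^*$.

**Proposition 5.1.1.** *For a general translate $A$ of $A_0$, the polynomial $P$ vanishes on all covectors in $SS(IC(V|_{A\cap U}))$.*

*Proof:* *Step 1: reduction to a curve in a surface.* Take $s_0\in U$ general. At the base points of $g=(a:b)$, the section $s_\varphi$ has the same $1$-jet as $s_0$, so it is transverse there.

Let $\Sigma$ be the total space of $\mathcal O_{\mathbb P^1}(l)$. Let $\widetilde X$ be the total space of $\mathcal O(l)$ over the complement of the base points. We have maps
$$\Sigma\xleftarrow{\ \pi\ }\widetilde X\xrightarrow{\ \Psi\ }E,\qquad\Psi(x,t)=s_0(x)+t\,v(x).$$
By Sard's theorem, $\Psi$ is transverse to the strata. Consider the covectors $\eta\in T^*\Sigma$ such that $\pi^*\eta$ is conormal, at some point, to the preimage of a stratum. They form a constructible conic isotropic set. Hence there are a curve $\Gamma\subset\Sigma$ and a finite set $\Theta\supset\operatorname{Sing}\Gamma$ such that every nonzero such covector is conormal to $\Gamma$ or lies over $\Theta$.

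If $x$ is critical for $s_\varphi$, the conormal to the graph of $\varphi$ over $g(x)$ is one of these covectors. So over $g(x)$ the graph is tangent to $\Gamma$ or passes through $\Theta$.

*Step 2: good forms.* Let $c_z$ be the orders of contact of the graph with $\Gamma$ at the points $z$ of tangency outside $\Theta$. The condition $\sum(c_z-1)\geq k+2$ has codimension at least $k+2$. Indeed, it is witnessed by at most $2k+4=l+1$ interpolation conditions, which are independent, and each point $z$ moves in one parameter.

Call $\varphi$ *good* if it lies outside the closure of this locus and $s_\varphi\in H^{(c)}$. Since $\dim A_0=k+1$, a general translate $A\subset A'$ consists of good forms.

*Step 3: at a good $\varphi$, all covectors in $SS(IC(V|_{A'\cap U}))$ have length $\le3d$.* By Lemma 3.3.3 we may replace $V$ near $s_\varphi$ by $V_T$, with $|T|\le d$. Write $\mathcal F_T$ for the intermediate extension of its restriction to $A'$.

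The points of $T$ determine at most $d$ points of the graph of $\varphi$. For each of these which lies in $\Theta$, take the affine function on $A'$ whose zeros are the graphs through it. Let $y$ be the product of these functions. Then $d\log y$ is a combination of at most $d$ evaluations. By (M3), it suffices to prove the bound $2d$ at forms $\varphi'$ near $\varphi$ with $y(\varphi')\neq0$.

Near such a $\varphi'$, the sheaf $\mathcal F_T$ is singular only where the graph is tangent to $\Gamma\setminus\Theta$. At each tangency $z$ of $\varphi'$, take the Weierstrass polynomial of the difference between the variable form and the branch of $\Gamma$, modulo translation. This gives a map to $W\backslash\mathfrak h$, with $W=\prod_z\mathfrak S_{c_z}$. It is a submersion, since $\sum(c_z-1)\le l+1$. So $\mathcal F_T$ is locally the pullback of $IC(R)$ for a representation $R$ of $\operatorname{Br}_W$.

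Take $d+1$ nonadjacent generators of $\operatorname{Br}_W$. They are the meridians at a nearby form $\varphi''$ with $d+1$ ordinary tangencies, lying over distinct points $z_i\in\mathbb P^1$. On $R$ they act through the factors $G_p$ of the local group at $s_{\varphi''}$ with $p$ near $T$. The $i$th meridian has a nontrivial component in such a $G_p$ only if $g(p)=z_i$. By (3.3.2), the hypothesis of Corollary 2.2.1 holds.

A conormal to the locus with contacts of orders $\lambda_i$ kills all forms vanishing to orders $\lambda_i-1$ at the points of contact. By the corollary, the conormals which occur have length $\le2d$. So do their limits.

*Step 4: restriction.* A general $A\subset A'$ is transverse to a Whitney stratification adapted to our sheaf. Restriction to it is therefore noncharacteristic and commutes with $IC$. A covector of length $\le3d$ has a singular Hankel matrix. ∎

### 5.2. From singular support to Fourier support

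**Lemma 5.2.1.** *Let $\mathcal N$ be a regular holonomic algebraic $\mathcal D$-module on an affine space $A$. If a nonconstant homogeneous polynomial $P$ vanishes on all covectors of $SS(\mathcal N)$, then $P(\partial)$ acts locally nilpotently on $\mathcal N$.*

*Proof:* Let $\mathcal P$ be the perverse sheaf of the dual module, extended by zero to the projective closure of $A$. Its Radon transform has stalk $R\Gamma_c(\eta^{-1}(t),\mathcal P)$ at the hyperplane $\{\eta=t\}$.

Apply the estimates for smooth inverse images and proper direct images. A nonzero characteristic covector of the Radon transform is conormal to the set of hyperplanes through some point $x$ at which $\{\eta=t\}$ is characteristic for $\mathcal P$. If $P(\eta)\neq0$, then $x$ lies at infinity, so the covector kills $\partial/\partial t$.

For such $\eta$, the complex $R\eta_!\mathcal P$ thus has constant cohomology sheaves on $\mathbb C$. By duality, so does the direct image of $\mathcal N$. Hence the de Rham cohomology of $\mathcal N\otimes e^{\eta}$ vanishes. All derived fibres of the Fourier transform of $\mathcal N$ therefore vanish on $\{P\ne0\}$, and so it is supported on $\{P=0\}$. ∎

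**Proposition 5.2.2.** *Let $\mathcal M$ be the regular holonomic $\mathcal D$-module corresponding to $\mathcal F$. For every choice of $a,b,v$, the operator $P(\partial)$ is locally nilpotent on $\mathcal M$.*

*Proof:* The module $\mathcal M[P(\partial)^{-1}]$ is holonomic, being the Fourier transform of a localization. Since $P(\partial)$ commutes with functions on $H/A_0$, inverting it commutes with restriction to translates of $A_0$. By Proposition 5.1.1 and Lemma 5.2.1, the restriction of $\mathcal M[P(\partial)^{-1}]$ to a general translate is zero.

So this module does not have full support. Since $\mathcal M$ is simple with full support, the map $\mathcal M\to\mathcal M[P(\partial)^{-1}]$ is zero. ∎

### 5.3. The common zeros of the Hankel determinants

**Lemma 5.3.1.** *If $P(\xi)=0$ for all $a,b,v$, then $\xi\in H^*$ is a distribution of order $\le K$ supported on at most $l$ points.*

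*Proof:* Let $I\subset H^0(\mathcal O(l))$ consist of the $f$ with $\xi(fv)=0$ for all $v$. Let $\mathcal I\subset\mathcal O_X$ be the ideal sheaf they generate.

Fix $a,b$. As $v$ varies, the functionals $\psi\mapsto\xi(v\,b^{\,l-k}\psi(a,b))$ form a linear subspace of $(\operatorname{Sym}^k)^*$. It lies in the Hankel hypersurface, so it is proper. Hence $I$ contains $\varphi(a,b)$ for some nonzero binary form $\varphi$ of degree $l$.

Any $l+1$ points of $X$ are separated by some function $a/b$. So $\mathcal I$ has at most $l$ zeros. At a zero $x$, let $a/b$ run through a system of local coordinates. Their $l$th powers lie in $\mathcal I_x$, so $\mathfrak m_x^K\subset\mathcal I_x$.

The Koszul complex of $I$ is exact outside this finite set. For large $n$ we have $H^i(E(-(i+1)l))=0$ for $1\le i\le N$. The hypercohomology spectral sequence shows that $I\otimes H^0(E(-l))\to H^0(\mathcal IE)$ is surjective. Thus $\xi$ vanishes on $H^0(\mathcal IE)$. ∎

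## 6. Local systems and Euler integrals

### 6.1. Proof of Theorems A and B

Theorem A follows from Proposition 4.1 and Theorem B, which we now prove.

*Step 1: the Fourier transform.* Pull $\mathcal F$ back to $H\times\mathbb C^*$ by $(s,z)\mapsto s/z$, using ordinary scalar multiplication. Take the intermediate extension to $H\oplus\mathbb C$. This simple monodromic sheaf is the *homogenization* of $\mathcal F$. Let $\widehat{\mathcal F}$ be its Fourier–Sato transform, with support $Z\subset H^*\oplus\mathbb C$.

The operators $P(\partial)$ remain locally nilpotent after homogenization. By §5, the first component of every point of $Z$ is a distribution of order $\le K$ on at most $l$ points. Let $e$ be the number of these points for a general element of $Z$. If $e=0$, then $\mathcal F$ is constant and we are done. Assume $e\geq1$.

*Step 2: the integral representation.* Let $J=(J^KE)^e|_{\operatorname{Conf}_e}$, with evaluation map $\operatorname{ev}:H\times\operatorname{Conf}_e\to J$. Its transpose gives
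$$\iota:J^*\oplus\mathbb C\longrightarrow H^*\oplus\mathbb C,\qquad\bigl((x_i,\xi_i),\tau\bigr)\longmapsto\Bigl(\sum\xi_i,\tau\Bigr).$$
Let $\Omega$ be the open set where all $\xi_i\neq0$. By jet ampleness, the fibres of $\iota|_\Omega$ are free $\mathfrak S_e$-orbits. So the germ of $\iota$ at each point of $\Omega$ is finite and injective.

Choose a smooth dense conic open set $Z_0\subset Z$ on which $\widehat{\mathcal F}$ is a shifted local system $\mathcal L$. Shrink it so that a connected component $\widetilde Z_0$ of its reduced preimage in $\Omega$ is finite étale over it. Let $\widehat{\mathcal G}$ be the intermediate extension to $J^*\oplus\mathbb C$ of an irreducible subsystem of $\iota^*\mathcal L$ on $\widetilde Z_0$. It has two properties:

- **(a)** $\widehat{\mathcal F}$ is a constituent of ${}^pH^0(R\iota_!\widehat{\mathcal G})$. This can be checked at a general point of $Z$.
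- **(b)** At each point of $\Omega$, the direct image of the germ of $\widehat{\mathcal G}$ is a subobject of the germ of $\widehat{\mathcal F}$. Indeed, it is the intersection complex of a subsystem of $\mathcal L$ on some local branches of $Z$.

Take the inverse Fourier transform of $\widehat{\mathcal G}$ and restrict it to $z=1$. Up to shift, this gives a perverse sheaf $\mathcal G$ on $J$. By (a) and (M4),

**(6.1.1)** *$V$ is a constituent of the cohomology of $R\operatorname{pr}_{H!}\operatorname{ev}^*\mathcal G$ on a dense open subset of $U$.*

In particular $\mathcal G$ is nonzero, hence simple. It remains to locate its singularities.

*Step 3: covectors with all $\xi_i\ne0$.* Choose coordinates and trivializations near the points $x_i$. Write a covector on $J$ at $(x_i,j_i)$ as $(\zeta_i,\xi_i)$, where $\zeta_i$ is dual to $x_i$ and $\xi_i$ is dual to the jet $j_i$. Consider the condition
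$$\zeta_i=0,\qquad \xi_i\ \text{ kills }\ \mathfrak m_{x_i}\,ds(T_X)+s^*\operatorname{Der}(\log D),\tag{$*_i$}$$
where $s$ represents $j_i$. It is a closed condition. If $\xi_i$ has order $k_i$, it depends only on the $k_i$-jet of $s$.

We claim that all the $(*_i)$ hold on every component of $SS(\mathcal G)$ on which no $\xi_i$ vanishes identically. Such a component is the conormal variety of a subvariety $B\subset J$. Let $k_i$ be the generic order of $\xi_i$ on it. Then $B$ is invariant under changes of $j_i$ in orders greater than $k_i$.

Take a general covector of the component. We look for a section $s$ with the prescribed $k_i$-jets such that
$$\zeta_i(\partial)+\xi_i(\partial s)=0\quad\text{for all }i\text{ and all coordinate vector fields }\partial.\tag{6.1.2}$$
For each $i$, these are $N$ affine equations in the derivatives of $s$ of order $k_i+1$. They are solvable, because multiplication of linear forms by the nonzero principal symbol of $\xi_i$ is injective. Prescribing the $(K+1)$-jets at all the $x_i$ imposes at most $c$ conditions, so we can take $s\in H^{(c)}$.

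The covector $(\zeta_i,\xi_i)$ at $\operatorname{ev}(s,x)$ still lies in our component. Under (M4), it corresponds to a covector of $SS(\widehat{\mathcal G})$. Equation (6.1.2) says that this covector is the pullback of $-(s,1)$ under $\iota$. By (M2), (b) and (M4),
$$\Bigl(s,\sum\xi_i\Bigr)\in SS(\mathcal F).$$
Lemma 3.3.3 and jet ampleness now give $e\le d$ and $\xi_i\in\mathcal T_{x_i}(s)^*$. Together with (6.1.2), this proves $(*_i)$.

At least one such component exists. Otherwise $z$ would vanish on $SS(\widehat{\mathcal G}|_\Omega)$. Then the simple sheaf $\widehat{\mathcal G}$ would be invariant under translations of $\tau$, and $\mathcal G$ would be zero. So indeed $e\le d$.

*Step 4: arbitrary covectors.* Take any covector in $SS(\mathcal G)$. Apply (M3) to $\widehat{\mathcal G}$ and $y=\prod_i\xi_i(w_i)$, where the $w_i$ are general jets, constant in our coordinates.

Adding $t\,d\log y$ changes $j_i$ by $\pm t\,w_i/\xi_i(w_i)$, and changes neither $\zeta_i$ nor $z$. By Step 3, our covector has all $\zeta_i=0$. If its $\xi_i$ is nonzero, then $\xi_i(w_i)\neq0$, so the change in $j_i$ tends to zero and $(*_i)$ passes to the limit. If $\xi_i=0$, then $(*_i)$ is clear. So all the $(*_i)$ hold on the whole of $SS(\mathcal G)$.

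*Step 5: conclusion.* At a transverse jet we have $\mathcal T_{x_i}(s)=0$, so the module in $(*_i)$ contains $\mathfrak m_{x_i}\mathcal O^r$. Thus $(*_i)$ says that $\xi_i$ has order zero and is conormal to the stratum through the value of $j_i$.

It follows that, over transverse jets, $\mathcal G$ is smooth along the products of strata [KaS, Prop. 8.4.1]. It is nonzero there by (6.1.1), so it is the intersection complex of a local system on one such product. The projection from $K$-jets to $1$-jets is an affine bundle. So $\mathcal G$ descends to an integrand of order $e$, and (6.1.1) proves the first part of Theorem B.

Now let $N\geq2$. Then the diagonals have codimension at least two in each product of strata. So the local system extends across them and, being irreducible, is an exterior tensor product. Replace $\widehat{\mathcal G}$ by its intermediate extension over $X^e$. Property (a) is unchanged, while over transverse jets $\mathcal G$ becomes the pullback of $\mathcal G_1\boxtimes\dots\boxtimes\mathcal G_e$. The Künneth formula gives the second part. ∎

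### 6.2. Proof of Theorem C

Let $\mathcal G$ be as in (1), and let $\operatorname{ev}:H\times X\to E$ be the evaluation. The Fourier transform $\widehat{\mathcal G}$ of the homogenization of $\mathcal G$ is not supported over the zero section of $E^*$, since $\mathcal G$ is not a local system. It is not invariant under translations of $\tau$, since $\mathcal G\neq0$.

The map $E^*\to H^*$ is proper, and is an embedding away from the zero section. By (M4), the perverse cohomology of $R\operatorname{pr}_{H*}\operatorname{ev}^*\mathcal G$ has exactly one nonconstant constituent $\mathcal F_{\mathcal G}$. Moreover, $\mathcal F_{\mathcal G}$ determines $\widehat{\mathcal G}$, hence $\mathcal G$.

The estimate for proper direct images gives:

**(6.2.1)** *Every nonzero covector of $SS(\mathcal F_{\mathcal G})$ at $s$ has the form $\xi\circ\operatorname{ev}_p$, where $\xi$ is conormal to the stratum through $s(p)$ and kills the image of $ds_p$.*

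For each stratum $S$ of positive codimension, these covectors fill out an irreducible variety whose closure is the conormal variety of $\Delta_S$. So the support of $\mathcal F_{\mathcal G}$ is either $H$ or some $\Delta_S$.

Suppose it is $\Delta_S$. Since $\operatorname{codim}S<N$, we can choose a general $s$ with a single critical point at which $s^{-1}(S)$ has an $A_2$ singularity. Near $s$, the divisor $\Delta_S$ is the product of a plane cusp and a smooth factor. A general line near the origin meets the cusp in two points. So an intersection complex of rank $m>0$ on the cusp has characteristic multiplicity at least $2m-m>0$ at the origin. This gives a plane of characteristic covectors at $s$, whereas (6.2.1) allows only a line.

Therefore $\mathcal F_{\mathcal G}=IC(V)$ for a nontrivial irreducible local system $V$ on $U$. Suppose that $(\sigma_1-1)(\sigma_2-1)V\neq0$ for some system. Then the whole conormal plane at the corresponding normal crossing would be characteristic, again contradicting (6.2.1). So $V$ has level $\le1$.

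Conversely, let $V$ be as in (2). By Theorem B it is a constituent of an Euler integral of order one. The transverse $1$-jets with a fixed value in $S$ form a space homotopy equivalent to the space of surjections $\mathbb C^N\to\mathbb C^{\operatorname{codim}S}$. This space is simply connected, because $\operatorname{codim}S<N$. So the integrand is pulled back from a simple perverse sheaf $\mathcal G$ on $E$.

A local system on $E$ comes from $X$ and has constant integral. Since $V$ is nontrivial, $\mathcal G$ is as in (1), and $IC(V)=\mathcal F_{\mathcal G}$. ∎

## Appendix A. Symmetric configurations of subspaces

**Lemma A.1.** *Let $M$ be sufficiently large, and let $V$ be a vector space with $\dim V\le2^{M/200}$. Let $F_1,\dots,F_M\subset V$ be subspaces such that every permutation of them is induced by an automorphism of $V$. Then one subspace $V_0$ is the unique maximizer of*
$$f_I(V')=\sum_{i\in I}\Bigl(\dim(V'\cap F_i)-\tfrac12\dim V'\Bigr)$$
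*for every $I$ with $|I|\geq M-1$.*

*Proof:* A nonzero subquotient $C$ of $V$ inherits subspaces $F_i^C$. Define its slope by
$$\mu(C)=\frac{\sum_i\dim F_i^C}{M\dim C}.$$
We use the Harder–Narasimhan formalism for spaces with several filtrations [FW, §4]. The Harder–Narasimhan filtration of $V$ refines to one with stable factors. These factors are unique up to isomorphism and order, and have only scalar endomorphisms.

We claim that no stable factor $C$ has slope in $[1/4,3/4]$.

The group $\mathfrak S_M$ permutes the isomorphism classes of the factors. So the stabilizer of the class of $C$ has index at most $2^{M/200}$. For large $M$, a subgroup of such index contains the alternating group on a set $\Omega$ with $|\Omega|\geq0.99M$ [DM, Th. 5.2B]. This alternating group acts projectively on $C$, permuting the $F_i^C$. Its Schur double cover acts linearly.

Choose at least $0.32M$ disjoint $3$-cycles in $\Omega$, leaving two points unused. Their unique lifts $g_j$ of order three commute. Each can be inverted by a conjugation which fixes the others. A joint eigenvector with $t$ eigenvalues different from $1$ therefore yields $2^t$ distinct joint eigenvalues, so $t\le M/200$. Summing over an eigenbasis gives
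$$\sum_j\operatorname{rk}(g_j-1)\le\frac{M}{200}\dim C.$$
All $3$-cycles are conjugate, so the lift $g$ of any of them has $\operatorname{rk}(g-1)\le\frac1{64}\dim C$. Hence, for $i,i'\in\Omega$,
$$\dim(F_i^C\cap F_{i'}^C)\geq\dim F_i^C-\tfrac1{64}\dim C.$$
If $\mu(C)\geq1/4$, then $\dim F_i^C\geq0.24\dim C$ for $i\in\Omega$. The subspace $F_i^C$ then has slope at least
$$0.99\Bigl(1-\frac1{64\cdot0.24}\Bigr)>\frac34 .$$
By stability, $\mu(C)>3/4$. This proves the claim.

Let $V_0$ be the step of the Harder–Narasimhan filtration with slopes $>3/4$. Its nonzero quotients have slope $>3/4$, and the nonzero subspaces of $V/V_0$ have slope $<1/4$. Write $f=f_{\{1,\dots,M\}}$ and $\delta=\dim(V'+V_0)-\dim(V'\cap V_0)$. Supermodularity of $f$ gives
$$f(V')-f(V_0)\le\bigl(f(V'\cap V_0)-f(V_0)\bigr)+\bigl(f(V'+V_0)-f(V_0)\bigr)\le-\frac M4\,\delta .$$
Deleting one index changes the left side by at most $\delta/2$. It therefore stays negative for $V'\neq V_0$. ∎
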